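\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,booktabs,array}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}

\title{\textbf{Pure Differentially Private Query Release\\ via H\"older's Inequality}}
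\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zou recently proved that \(k\) statistical queries on \(N\) records from a universe of size \(d\) can be released under pure \(\eps\)-differential privacy, in polynomial time, with error
\[
 O\!\left(\min\left\{1,\sqrt{\frac{\log(2d/\beta)\log(2k)}{N\eps}}\right\}\right)
\]
except with probability \(\beta\). We give a short proof of this theorem.

Like Zou, we run multiplicative weights on a perturbed histogram. We choose a different perturbation, for which a change of variables already gives a weak privacy guarantee against long shifts of the input. One application of H\"older's inequality turns this into \(\eps\)-privacy for a single record, and replaces the analytic smoothing estimate on which the original proof rests. Accuracy follows by counting transcripts, with no martingale argument. The proof also gives slightly more: the algorithm does not depend on \(\beta\), and the failure probability costs only an additive \(O(\log(1/\beta)/(N\eps))\).
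\end{abstract}

\section{Introduction}

A statistical query asks for the average of a bounded function over the records of a database. A basic problem in private data analysis is to publish many such averages at once while protecting each record.

We represent a database of \(N\) records from \([d]\) by its histogram \(h\), and write \(\mathcal H_{N,d}\) for the set of nonnegative integer vectors in \(\R^d\) with sum \(N\). Replacing one record adds \(e_a-e_b\) to \(h\) for some \(a,b\in[d]\). Histograms related in this way are \emph{adjacent}.

\begin{definition}[Pure differential privacy~\cite{DMNS06}]
A randomized algorithm \(\mathcal M\) is pure \(\eps\)-DP if \(\Prb\{\mathcal M(h')\in F\}\le e^\eps\,\Prb\{\mathcal M(h)\in F\}\) for all adjacent \(h,h'\) and all events \(F\).
\end{definition}

The queries are public vectors \(q_1,\dots,q_k\in[0,1]^d\). The goal is to release a point \(p\) of the probability simplex \(\Delta_d\) with small error
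\[
 \err(p,h):=\max_{i\in[k]}\bigl|\ip{h/N-p}{q_i}\bigr|.
\]
This quantity never exceeds \(1\).

Blum, Ligett, and Roth~\cite{BLR13} obtained error \(O((\log d\log k/(N\eps))^{1/3})\) by selecting among exponentially many small databases. Private multiplicative weights~\cite{HR10}, and in particular the MWEM algorithm of Hardt, Ligett, and McSherry~\cite{HLM12}, reach the cube-root rate in polynomial time. The known lower bounds are of square-root order~\cite{Har11}, and Nikolov and Ullman~\cite{NU21} asked whether expected error \(O(\sqrt{\log d\log k/(N\eps)})\) is achievable.

Fitzsimons~\cite{Fit26} showed that it is. That construction starts from a multiplicative weights process that selects queries but never measures them. It then replaces the law of the transcript by an envelope over all databases, and does not come with an efficient sampler. Zou~\cite{Zou26} obtained a polynomial-time algorithm by running such a process on a histogram with sparse Laplace noise. The heart of Zou's proof is a smoothing estimate: if \((\log f)''\) is bounded below, then a mixture of \(f\) with its Laplace convolution has a Lipschitz logarithm. It is proved by differentiating the convolution, separating moderate slopes from steep ones, and bounding a Gaussian integral from below in the steep case.

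\textbf{Our Contribution.} We show that a suitable choice of noise makes this estimate unnecessary. Privacy then follows from Hoeffding's lemma, a change of variables, and H\"older's inequality. We also replace the probabilistic part of the accuracy analysis by a union bound over transcripts. The selection process is due to Fitzsimons. The idea of perturbing its input and exploiting the one-sided curvature of its log-likelihood is due to Zou. What we add is the noise distribution and the shorter analysis. No lemma of either paper is assumed.

\subsection{Our Results}

We prove the main theorem of~\cite{Zou26} for the same range of parameters and in the same computational model (Remark~\ref{rem:model}).

\begin{theorem}[{\cite[Theorem 2]{Zou26}}]\label{thm:main}
Let \(N,k\ge1\), \(d\ge2\), \(0<\eps\le1\), and \(0<\beta<1/2\). There is a pure \(\eps\)-DP algorithm that, for all queries \(q_1,\dots,q_k\in[0,1]^d\) and every \(h\in\mathcal H_{N,d}\), runs in time \(\operatorname{poly}(d,k,N)\) and returns \(\widehat p\in\Delta_d\) with
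\[
 \Prb\left\{\err(\widehat p,h)>C\min\left\{1,\sqrt{\frac{\log(2d/\beta)\log(2k)}{N\eps}}\right\}\right\}\le\beta .
\]
Here \(C\) is a universal constant, and one may take \(C=156\).
\end{theorem}

The bound we actually establish (Proposition~\ref{prop:accuracy}) is
\[
 \err(\widehat p,h)=O\!\left(\sqrt{\frac{\log d\,\log(2k)}{N\eps}}+\frac{\log(1/\beta)}{N\eps}\right),
\]
for one algorithm and every \(\beta\). It therefore also gives, in polynomial time, the expected error that Nikolov and Ullman asked for (Corollary~\ref{cor:expected}). Table~\ref{tab:comparison} compares the two proofs of Theorem~\ref{thm:main}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.2\linewidth}>{\raggedright\arraybackslash}p{.42\linewidth}>{\raggedright\arraybackslash}p{.3\linewidth}@{}}
\toprule
Step & Zou~\cite{Zou26} & This paper\\
\midrule
Noise & zero or Laplace & Laplace at one of two scales\\
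\addlinespace
Transcript law & second derivatives of the log-likelihood & Hoeffding's lemma\\
\addlinespace
Smoothing & convolution estimate with a case analysis on the slope, then a hybrid argument over coordinates & H\"older's inequality\\
\addlinespace
Accuracy & regret bound, expected selection gap, martingale concentration & regret bound, union bound\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{tab:comparison}
\end{table}

\section{Technical Overview}

\subsection{The Composition Barrier}

Selection-only multiplicative weights runs for \(T\) rounds. Each round picks a badly answered query by the exponential mechanism~\cite{MT07} with parameter \(\lambda\), and updates a synthetic distribution in the direction of that query. The output depends only on the transcript \(y\) of picks, and its error is about
\[
 \sqrt{\frac{\log d}{T}}+\frac{\log(2k)}{N\lambda}.
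\]
Composing the rounds one by one requires \(\lambda\lesssim\eps/T\), which leads to the cube root. For the square root we need to afford \(\lambda\asymp\eps/\sqrt{T\log d}\).

\subsection{Long Shifts Control Short Shifts}

Let \(P_v(y)\) be the probability of \(y\) on input \(v\in\R^d\), and let \(u=e_a-e_b\). For \(m>1\), Hoeffding's lemma gives
\[
 P_{v+u}(y)\le e^{Tm\lambda^2/2}\,P_v(y)^{1-1/m}\,P_{v+mu}(y)^{1/m}.
\]
The main observation is that, by H\"older's inequality, \emph{an inequality of this form survives averaging over any input noise}. It therefore holds for \(Q_v(y)=\E\,P_{v+Z}(y)\) as well, and taking logarithms gives
\[
 \log\frac{Q_{v+u}(y)}{Q_v(y)}\le\frac{Tm\lambda^2}{2}+\frac1m\log\frac{Q_{v+mu}(y)}{Q_v(y)}.
\]
Take \(m\asymp(\log d)/\eps\) and \(\lambda\) as above. The first term is \(O(\eps)\). So is the second, provided that the long shift \(mu\) changes \(Q_v(y)\) by at most a factor \(d^{O(1)}\). The argument is in the spirit of Landau's inequality, which bounds a first derivative in terms of the function and its second derivative.

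\subsection{The Preprocessing: Laplace Noise at Two Scales}

A factor \(d^{O(1)}\) leaves so much room that the noise can provide it alone. Laplace noise of scale \(1/\eps\) would do, but its \(\ell_1\)-norm is about \(d/\eps\). We therefore shrink each coordinate by a factor \(d\), except with probability \(1/d\). This brings the \(\ell_1\)-norm down to \(O(1/\eps)\), and changes the density of each coordinate by at most a factor \(d\).

The noise in~\cite{Zou26} is instead exactly zero in most coordinates. Its law has an atom, so it does not dominate its own translates, and this direct comparison is unavailable.

\section{Preliminaries}

Logarithms are natural. We write \(\Lap(\kappa)\) for the Laplace distribution of rate \(\kappa\), with density \(\frac\kappa2e^{-\kappa|x|}\). Besides the inequalities of H\"older, Jensen, and Markov, we use one standard fact.

\begin{lemma}[Hoeffding's lemma~\cite{Hoe63}]\label{lem:hoeffding}
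If a random variable \(X\) takes values in \([-c,c]\), then \(\E e^X\le e^{\E X+c^2/2}\).
\end{lemma}

\section{Input Smoothing by Interpolation}

Let \((P_v)_{v\in\R^d}\) be probability mass functions on a finite set, continuous in \(v\). Let \(Z\in\R^d\) be a random vector with density \(\varphi\), and put \(Q_v(y):=\E\,P_{v+Z}(y)\).

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let \(u\in\R^d\), \(m>1\), and \(A,B\ge0\). Suppose that for all \(v,y,z\),
\begin{align}
 P_{v+u}(y)&\le e^{A/m}\,P_v(y)^{1-1/m}\,P_{v+mu}(y)^{1/m},\label{eq:three}\\
 \varphi(z-mu)&\le e^B\varphi(z).\label{eq:shift}
\end{align}
Then \(Q_{v+u}(y)\le e^{(A+B)/m}\,Q_v(y)\) for all \(v,y\).
\end{lemma}

\begin{proof}
A change of variables and \eqref{eq:shift} give \(Q_{v+mu}(y)=\int P_{v+z}(y)\varphi(z-mu)\,dz\le e^BQ_v(y)\). Apply \eqref{eq:three} at \(v+Z\), take expectations, and use H\"older's inequality:
\[
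 Q_{v+u}(y)\le e^{A/m}\,Q_v(y)^{1-1/m}\,Q_{v+mu}(y)^{1/m}\le e^{(A+B)/m}\,Q_v(y).\qedhere
\]
\end{proof}

\begin{lemma}[Two-scale noise]\label{lem:noise}
Let \(\kappa>0\). Let \(Z_1,\dots,Z_d\) be independent, each drawn from \(\Lap(\kappa)\) with probability \(1/d\) and from \(\Lap(d\kappa)\) otherwise. Then:
\begin{enumerate}
 \item[(i)] Condition \eqref{eq:shift} holds for every \(u=e_a-e_b\), with \(m=(\log d)/\kappa\) and \(B=6\log d\).
 \item[(ii)] \(\E e^{\kappa\norm Z_1/2}\le e^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(l\) be the density of \(\Lap(\kappa)\). Each \(Z_j\) has density \(f(x)=\frac1d\,l(x)+(d-1)\,l(dx)\). Since \(l(dx)\le l(x)\), we have \(l/d\le f\le d\cdot l\). Hence \(f(x\pm m)\le d^2e^{\kappa m}f(x)=d^3f(x)\), and the shift \(mu\) moves at most two coordinates.

(ii) If \(L\sim\Lap(r\kappa)\) with \(r\ge1\), then \(|L|\) is exponential and \(\E e^{\kappa|L|/2}=2r/(2r-1)\). Thus \(\E e^{\kappa|Z_j|/2}=\frac2d+\frac{2d-2}{2d-1}\le e^{2/d}\). Multiply over \(j\).
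\end{proof}

\section{A Selection-Only Multiplicative Weights Process}

Let \(K=2k\), and let \(s_1,\dots,s_K\) list the signed queries \(\pm q_1,\dots,\pm q_k\). Algorithm~\ref{alg:select} is the process of~\cite{Fit26}. It accepts any real vector as input.

\begin{algorithm}[htbp]
\caption{\(\mathsf{SelectMW}(v)\)}\label{alg:select}
\begin{algorithmic}[1]
\Require \(v\in\R^d\); public integers \(N,T\ge1\) and reals \(\eta,\lambda>0\).
\State Let \(p_1\) be the uniform distribution on \([d]\).
\For{\(t=1,\dots,T\)}
 \State Draw \(i_t\in[K]\), giving \(i\) probability proportional to \(\exp(\lambda\ip{v-Np_t}{s_i})\).
 \State Set \(W_t=\sum_jp_t(j)e^{\eta s_{i_t}(j)}\), and \(p_{t+1}(j)=p_t(j)e^{\eta s_{i_t}(j)}/W_t\) for all \(j\in[d]\).
\EndFor
\State Return \(y=(i_1,\dots,i_T)\).
\end{algorithmic}
\end{algorithm}

From now on, \(P_v(y)>0\) is the probability that this process returns \(y\in[K]^T\). It is continuous in \(v\). Once \(y\) is fixed, the iterates \(p_t\) are determined and do not depend on \(v\). In particular, their average
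\[
 D(y):=\frac1T\sum_{t=1}^Tp_t\in\Delta_d
\]
is a function of \(y\) and public data.

\subsection{A Three-Point Inequality for the Transcript Law}

The next lemma is a finite-difference counterpart of Zou's curvature bound. Hoeffding's lemma is used in a similar way in the concentrated-privacy analysis of the exponential mechanism~\cite{CR21} and in the likelihood estimates of~\cite{Fit26}.

\begin{lemma}[Three-point inequality]\label{lem:three}
Condition \eqref{eq:three} holds for every \(u=e_a-e_b\) and \(m>1\), with \(A=Tm^2\lambda^2/2\).
\end{lemma}

\begin{proof}
Fix \(v\) and \(y\), and let \(X(i)=\lambda\ip u{s_i}\). Each \(s_i\) lies in \([0,1]^d\) or in \([-1,0]^d\), so \(|X(i)|\le\lambda\). Write \(\E_t\) for the expectation over the index drawn in round \(t\), on input \(v\) and after the prefix \(i_1,\dots,i_{t-1}\). Replacing \(v\) by \(v+ru\) multiplies the weight of each index \(i\) by \(e^{rX(i)}\), so
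\[
 \frac{P_{v+ru}(y)}{P_v(y)}=\prod_{t=1}^T\frac{e^{rX(i_t)}}{\E_te^{rX}}\qquad(r\in\R).
\]
By Lemma~\ref{lem:hoeffding} and Jensen's inequality,
\(\E_te^{mX}\le e^{m\E_tX+m^2\lambda^2/2}\le e^{m^2\lambda^2/2}(\E_te^X)^m\).
Comparing \(r=1\) with \(r=m\) factor by factor gives
\[
 \left(\frac{P_{v+u}(y)}{P_v(y)}\right)^m\le e^{Tm^2\lambda^2/2}\,\frac{P_{v+mu}(y)}{P_v(y)}.
\]
Take \(m\)-th roots and multiply by \(P_v(y)\).
\end{proof}

\subsection{Inaccurate Transcripts Are Unlikely}

We combine the usual regret bound for multiplicative weights~\cite{FS97} with the utility argument for the exponential mechanism~\cite{MT07}. The latter is applied to the whole transcript at once.

\begin{lemma}[Error of a transcript]\label{lem:error}
For all \(h\in\mathcal H_{N,d}\), \(v\in\R^d\), and \(y\in[K]^T\),
\[
 \err(D(y),h)\le\frac{\log d}{\eta T}+\frac\eta2+\frac{2\norm{v-h}_1}{N}+\frac{1}{\lambda NT}\log\frac1{P_v(y)}.
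\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hoeffding} gives \(\log W_t\le\eta\ip{p_t}{s_{i_t}}+\eta^2/2\). So for every \(j\),
\[
 0\ge\log p_{T+1}(j)\ge-\log d+\eta\sum_{t=1}^T\bigl(s_{i_t}(j)-\ip{p_t}{s_{i_t}}\bigr)-\frac{\eta^2T}2.
\]
Averaging over \(j\) with weights \(h_j/N\) yields
\begin{equation}\label{eq:regret}
 \sum_{t=1}^T\ip{h/N-p_t}{s_{i_t}}\le\frac{\log d}\eta+\frac{\eta T}2.
\end{equation}
Choose a signed query \(s^*\) with \(\ip{h/N-D(y)}{s^*}=\err(D(y),h)\). In each round, the sum of the selection weights is at least the weight of \(s^*\). Since \(\norm{s_{i_t}-s^*}_\infty\le2\), it follows that
\begin{align*}
 \log P_v(y)&\le\lambda\sum_{t=1}^T\ip{v-Np_t}{s_{i_t}-s^*}\\
 &\le2\lambda T\norm{v-h}_1+\lambda N\sum_{t=1}^T\ip{h/N-p_t}{s_{i_t}}-\lambda NT\err(D(y),h).
\end{align*}
Insert \eqref{eq:regret} and divide by \(\lambda NT\).
\end{proof}

\section{The Private Query-Release Algorithm}

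Set
\begin{equation}\label{eq:parameters}
 T=\left\lceil\frac{N\eps}{\log K}\right\rceil,\qquad
 \eta=\sqrt{\frac{\log d}T},\qquad
 \kappa=\frac\eps7,\qquad
 m=\frac{\log d}\kappa,\qquad
 \lambda=\frac\eta m.
\end{equation}
Note that \(m\ge7\log2>1\).

\begin{algorithm}[htbp]
\caption{Pure-DP query release with two-scale input noise}\label{alg:release}
\begin{algorithmic}[1]
\Require \(h\in\mathcal H_{N,d}\); public queries and the parameters \eqref{eq:parameters}.
\State Draw \(Z\in\R^d\) as in Lemma~\ref{lem:noise}.
\State Draw \(y\gets\mathsf{SelectMW}(h+Z)\).
\State Return \(\widehat p=D(y)\).
\end{algorithmic}
\end{algorithm}

\subsection{Privacy Analysis}

\begin{proposition}[Privacy]\label{prop:privacy}
Algorithm~\ref{alg:release} is pure \(\eps\)-DP.
\end{proposition}

\begin{proof}
On input \(h\), the transcript has law \(Q_h\). Let \(h'=h+u\) with \(u=e_a-e_b\). By Lemmas~\ref{lem:three} and~\ref{lem:noise}(i), the hypotheses of Lemma~\ref{lem:smoothing} hold with \(A=T\eta^2/2=\frac12\log d\) and \(B=6\log d\). As \((A+B)/m=6.5\kappa\le\eps\), we get \(Q_{h'}(y)\le e^\eps Q_h(y)\) for every \(y\). For an event \(F\), sum over the transcripts with \(D(y)\in F\).
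\end{proof}

\subsection{Accuracy Analysis}

\begin{proposition}[Accuracy]\label{prop:accuracy}
Let \(R=\sqrt{\log d\,\log K/(N\eps)}\). For every \(h\in\mathcal H_{N,d}\) and \(0<\beta<1/2\), with probability at least \(1-\beta\) the output of Algorithm~\ref{alg:release} satisfies
\[
 \err(\widehat p,h)\le19R+\frac{91\log(2/\beta)}{N\eps}.
\]
\end{proposition}

\begin{proof}
The error is at most \(1\), so assume \(R<1\). Then \(\eta\le R<1\). Also \(\log K<N\eps/\log d<1.5N\eps\), so \(T\log K\le N\eps+\log K\le2.5N\eps\).

Put \(\tau=\log(2/\beta)>1\). Each of the inequalities
\[
 \norm Z_1\le\frac{2(2+\tau)}\kappa,\qquad\log\frac1{P_{h+Z}(y)}\le T\log K+\tau
\]
fails with probability at most \(e^{-\tau}=\beta/2\). For the first, apply Markov's inequality to Lemma~\ref{lem:noise}(ii). For the second, condition on \(Z\): there are only \(K^T\) transcripts, and each one that violates it has probability below \(K^{-T}e^{-\tau}\).

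Suppose both hold, so that in particular \(\norm Z_1\le42\tau/\eps\). By \eqref{eq:parameters}, \((\log d)/(\eta T)=\eta\) and \(1/(\lambda T)=7\eta/\eps\). Lemma~\ref{lem:error} with \(v=h+Z\) now gives
\[
 \err(\widehat p,h)\le\frac{3\eta}2+\frac{84\tau}{N\eps}+\frac{7\eta\,(T\log K+\tau)}{N\eps}\le19R+\frac{91\tau}{N\eps}.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Proposition~\ref{prop:privacy}. For accuracy, let
\(R_\beta=\sqrt{\log(2d/\beta)\log K/(N\eps)}\).
If \(R_\beta\ge1\), the claim holds because the error is at most \(1\). Otherwise \(R\le R_\beta\) and \(\log(2/\beta)/(N\eps)\le R_\beta^2/\log2\le1.5R_\beta\), so the bound of Proposition~\ref{prop:accuracy} is at most \(156R_\beta\).

Drawing \(Z\) takes \(O(d)\) operations. Each round takes \(O(dk)\) operations, including the update of the running average. Since \(T=O(N)\), the total is \(O(dkT)=O(dkN)\) in the worst case.
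\end{proof}

\begin{remark}[Computational model]\label{rem:model}
As in~\cite{Zou26}, we charge unit cost for exact real arithmetic, comparisons, elementary functions, and uniform or Laplace samples. We make no claim about finite-precision implementations.
\end{remark}

\begin{corollary}[Expected error]\label{cor:expected}
For every \(h\in\mathcal H_{N,d}\), the output of Algorithm~\ref{alg:release} satisfies
\[
 \E\err(\widehat p,h)=O\!\left(\min\left\{1,\sqrt{\frac{\log d\,\log(2k)}{N\eps}}\right\}\right).
\]
\end{corollary}

\begin{proof}
Assume again that \(R<1\). The algorithm does not depend on \(\beta\), so we may integrate the tail bound of Proposition~\ref{prop:accuracy}. This gives \(\E\err(\widehat p,h)\le19R+O(1/(N\eps))\), and \(1/(N\eps)=O(R^2)=O(R)\).
\end{proof}

\section*{AI Disclosure}
This paper was written by Claude, an AI system. Its proofs have not been refereed or formally verified.

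\end{document}
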